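\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\supp}[1]{\langle #1\rangle}

\title[Handles, bar constructions and homological stability]{Handles, bar constructions and the local-to-global principle for homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

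\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupers and Miller that, for $n\geq 2$, three properties of a charged $E_n$-algebra are equivalent: homological stability, homological stability of its topological chiral homology over connected non-compact manifolds, and bounded generation. The proof is organized around one connectivity estimate for relative tensor products and takes no homological stability theorem as input. It recovers their explicit ranges, and it extends the local-to-global principle to ranges of slope $1$ and to non-orientable manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the local-to-global principle for homological stability, and of the characterization of stability by $E_n$-cells, both due to Kupers and Miller \cite{KM}. We deduce the first from excision, one handle at a time. We deduce the second from a criterion that detects stability on the bar construction. The same elementary lemma about modules drives both arguments.

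\subsection{Charged algebras and topological chiral homology}

A \emph{charged algebra} is a framed $E_n$-algebra $A=\bigoplus_{k\geq 0}A(k)$ in non-negatively graded chain complexes, with an additional grading called charge, such that $H_0(A)$ is a polynomial ring on a class $\sigma$ of charge $1$. It has \emph{homological stability} if, for each $q$, multiplication by $\sigma$ is an isomorphism $H_q(A(k))\to H_q(A(k+1))$ for large $k$. It is \emph{bounded generated} if it has a cellular model whose cells of any one dimension occupy only finitely many charges.

For an oriented $n$-manifold $M$, the topological chiral homology $\int_MA$ is assembled from disjoint disks in $M$ labeled by $A$. If $M$ is connected and non-compact, one can add a disk labeled by $\sigma$ near infinity and ask whether $\int_MA$ is stable for this operation. Section \ref{secdef} has the precise definitions.

\subsection{Main result}

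We prove the following, which is Theorem 1.1 of \cite{KM}.

\begin{theorem}[Kupers--Miller]\label{thmmain}
For a charged algebra $A$ and $n\geq 2$, these three conditions are equivalent.
\begin{enumerate}[(i)]
\item $A$ has homological stability.
\item $\int_MA$ has homological stability whenever $M$ is an oriented connected non-compact $n$-manifold.
\item $A$ is bounded generated.
\end{enumerate}
\end{theorem}

As in \cite{KM}, we allow charges in $\N^d$ and any simply connected tangential structure in place of an orientation, and we prove a version with explicit ranges (Theorem \ref{thmrange}). No finiteness is assumed of $A$ or of $M$. The functor of singular chains is symmetric monoidal and preserves homotopy colimits, so it commutes with $\int_M$. This gives the statement for spaces.

\begin{corollary}
A charged algebra $X$ in spaces has homological stability exactly when $\int_MX$ does for every oriented connected non-compact $n$-manifold $M$.
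\end{corollary}

\subsection{Relation to earlier work}

The proof in \cite{KM} treats the three conditions in a joint induction. It analyzes each cell attachment with two spectral sequences, which involve topological chiral homology of bundles of punctured manifolds with local coefficients. Its starting point is homological stability for labeled configuration spaces of all open manifolds. Later cellular arguments handle cells more efficiently, but still reduce to an algebra already known to be stable. Galatius, Kupers and Randal-Williams use F.~Cohen's computation of the homology of free algebras \cite[\S 18]{GKRW}, Randal-Williams uses stability for braid groups \cite[\S 4]{RW}, and Jansen and Miller use stability for bounded symmetric powers of the plane \cite{JM}.

Here each implication has its own short proof, and none of those inputs is needed. The implication (i) $\Rightarrow$ (ii) involves neither cells nor configuration spaces. For (iii) $\Rightarrow$ (i), the geometric content is that putting $r$ points on a common vertical hyperplane is a condition of codimension $r-1$. Stability for configuration spaces becomes a consequence: it is the case of a free algebra. From the literature we use only foundations, namely excision, Dunn additivity and the existence of handle decompositions.

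Several ideas are borrowed. The use of vanishing lines for the cone $A/\sigma$, and of filtrations with free associated graded, follows \cite{GKRW}. Lemma \ref{lemtensor} is in the spirit of the module cells of \cite{GKRW} and of \cite[Propositions 4.1 and 4.2]{RW}. For one charge and slope $1$, Proposition \ref{propcriterion} is the theorem of \cite{JM}. Our proof of it is different, although its closing induction resembles their Lemma 2. Lemma \ref{lemfree} is a weak form of Segal's delooping of configuration spaces \cite{Segal}, which we prove directly. Handle inductions and exhaustions have been used for configuration spaces before, for instance in \cite{KM2}. Finally, the proof of (i) $\Rightarrow$ (iii) is the CW approximation of \cite{KM}, with all charges treated at once.

\section{Topological chiral homology and cell attachments}\label{secdef}

In this section we recall the definitions of \cite{KM} and state the foundational facts that we use. Fix $n\geq 2$, $d\geq 1$, and a map $\theta\colon W\to BO(n)$ with $W$ simply connected. The introduction describes the case $d=1$, $W=BSO(n)$.

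\subsection{Charged algebras}

A \emph{complex} is a non-negatively graded chain complex of abelian groups with a decomposition $X=\bigoplus_{\bk\in\N^d}X(\bk)$ by charge. We work in the $\infty$-category of such complexes, so tensor products and colimits are derived. A \emph{bidegree} is a pair $(\bk,q)\in\N^d\times\N$, and $H_{\bk,q}(X)=H_q(X(\bk))$. We write $S^{\bk,q}$ for $\Z$ placed in bidegree $(\bk,q)$, and $\Sigma^{\bk,q}X=S^{\bk,q}\otimes X$. A map is an \emph{$N$-equivalence} if its cone has no homology in degrees $\leq N$.

Let $\cE$ be the operad of $\theta$-framed embeddings $\sqcup_r\R^n\to\R^n$, and let $\bE$ be its free algebra functor. The space $\cE(r)$ is equivalent to the ordered configuration space of $r$ points in $\R^n$ with labels in $G=\Omega W$. In particular it is connected.

\begin{definition}
A \emph{charged algebra} is an $\cE$-algebra $A$ in complexes, with an algebra map $A\to\Z[\sigma_1,\dots,\sigma_d]$ that is an isomorphism on $H_0$. Here $\sigma_i$ has bidegree $(\be_i,0)$, where $\be_i$ is the $i$th basis vector. We write $A/\sigma_i$ for the cone of the map $t_i\colon\Sigma^{\be_i,0}A\to A$ given by multiplication by $\sigma_i$.
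\end{definition}

\subsection{Topological chiral homology}

For a $\theta$-framed $n$-manifold $M$, the complex $\int_MA$ is the colimit of $A^{\otimes r}$ over the $\infty$-category of $\theta$-framed embeddings $\sqcup_r\R^n\to M$, $r\geq0$. This category has an initial object, so $H_{0,0}(\int_MA)=\Z$. For a manifold with boundary we integrate over the interior. We use the following properties; see \cite[Lemma 3.18]{AF} and \cite[Corollary 2.40]{AFT}.

\begin{itemize}
\item The functor $M\mapsto\int_MA$ is symmetric monoidal, takes isotopies of $\theta$-framed embeddings to homotopies, and has value $A$ on $\R^n$.
\item (Excision.) If $M=M'\cup_{M_0\times\R}M''$ is glued along a collar, then $R=\int_{M_0\times\R}A$ is an associative algebra under stacking, and the natural map $\int_{M'}A\otimes_R\int_{M''}A\to\int_MA$ is an equivalence.
\item (Continuity.) An exhaustion of $M$ by compact codimension $0$ submanifolds $K$ gives $H_*(\int_MA)=\operatorname{colim}_KH_*(\int_KA)$.
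\end{itemize}

Let $M$ be connected and non-compact. An \emph{end-like embedding} is a path of $\theta$-framed embeddings $\psi_s\colon\R^n\sqcup M\to M$, $s\in[0,1)$, such that $\psi_0|_M$ is isotopic to the identity and each compact subset of $M$ is fixed by $\psi_s$ for $s$ close to $1$. Labeling $\R^n$ by $\sigma_i$ and applying any $\psi_s$ defines a \emph{stabilization map} $t_i\colon\Sigma^{\be_i,0}\int_MA\to\int_MA$. For $M=\R^n$ this is multiplication by $\sigma_i$, because $\cE(2)$ is connected.

\begin{definition}
Let $X$ be $A$ or $\int_MA$. Then $X$ has \emph{homological stability} if, for some function $\lambda\colon\N\to\N$ tending to infinity, every stabilization map $t_i\colon X(\bk)\to X(\bk+\be_i)$ is a $\lambda(k_i)$-equivalence.
\end{definition}

\subsection{Cell attachments and bounded generation}\label{subseccells}

To attach a cell of bidegree $(\bk,q)$ to an algebra $B$ along a class in $H_{\bk,q-1}(B)$ is to form the pushout $B'$ of the diagram of algebras $B\leftarrow\bE(S^{\bk,q-1})\to\bE(0)$. Sets of cells are attached in the same way. Computing this pushout levelwise on the monadic resolution of $B$ gives
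\[B'\simeq\big|[p]\mapsto\bE\big(\bE^p(B)\cup\text{cells}\big)\big|,\]
which is the definition in \cite{KM}; see also \cite[Remark 2.6]{KKM}. The formula shows that attaching cells of degree $q$ is a $(q-1)$-equivalence. Given an algebra map $B\to A$, a class $a\in H_{\bk,q}(A,B)$ determines a cell attachment and an extension $B'\to A$ that sends the class of the cell in $H_{\bk,q}(B',B)$ to $a$.

\begin{definition}\label{defbounded}
A charged algebra is \emph{cellular} if it is built from the free algebra on $\sigma_1,\dots,\sigma_d$ (its $0$-cells) by attaching cells of positive degree, in any order, with the $1$-cells attached along zero. A charged algebra $A$ is \emph{bounded generated} if for each $N$ it receives an $(N+1)$-equivalence from a cellular algebra whose cells of degree $\leq N$ occupy finitely many charges.
\end{definition}

We will see that a single cellular model then works for all $N$, so this agrees with the description in the introduction.

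\section{Bar constructions}

In this section we estimate the connectivity of relative tensor products, and use the estimate to detect stability on the bar construction.

\subsection{A connectivity estimate}

A \emph{range} is a function $\rho\colon\N\to\R_{\geq0}$ with $\rho(0)=0$ and $\rho(k+l)\leq\rho(k)+\rho(l)$. Fix a range and an index $i$, write $\sigma=\sigma_i$ and $\be=\be_i$, and put
\[\Gamma=\Gamma_i=\{(\bk,q)\mid q\geq\rho(k_i)\},\qquad\Gamma^+=\Gamma\setminus\{(0,0)\}.\]
The set $\Gamma$ is closed under addition. A complex is \emph{$\Gamma$-connective} if its homology vanishes outside $\Gamma$. This property is preserved by extensions, cones and tensor products.

Let $\supp X$ be the set of $(\bk,q)$ such that $H_{\bk,p}(X)\neq0$ for some $p\leq q$, so that $X$ is $\Gamma$-connective exactly when $\supp X\subset\Gamma$. The \emph{size} of $(\bk,q)$ is $k_1+\dots+k_d+q$. Induction on size shows that, for any set $\Lambda$ of bidegrees,
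\begin{equation}\label{eqind}
\Lambda\subset\Gamma\cup(\Gamma^++\Lambda)\quad\Longrightarrow\quad\Lambda\subset\Gamma.
\end{equation}
An associative algebra $R$ in complexes with $H_{0,0}(R)=\Z$ has a canonical augmentation $R\to\Z$.

\begin{lemma}\label{lemtensor}
Let $R$ be such an algebra, $X$ and $T$ right $R$-modules, and $Y$ a left $R$-module.
\begin{enumerate}[(i)]
\item We have $\supp{X\otimes_RY}\subset\supp X+\supp{\Z\otimes_RY}$.
\item If $H_{0,0}(T)=\Z$, and $X$, $T$ and $T\otimes_RY$ are $\Gamma$-connective, then so is $X\otimes_RY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=\Z\otimes_RY$. The truncations $X_s=\bigoplus_\bk\tau_{\geq s-k_1-\dots-k_d}X(\bk)$ form a decreasing filtration of $X$ by submodules. The quotient $X_s/X_{s+1}$ is the sum of the groups $H_\alpha(X)$ with $\alpha$ of size $s$, each placed in its bidegree, and $R$ acts on it through the augmentation. So $X\otimes_RY$ is filtered with layers $H_\alpha(X)\otimes Q$, and such a layer has homology only in $\alpha+\supp Q$. The filtration converges because $X_s\otimes_RY$ has no homology in sizes less than $s$. This proves (i).

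For (ii), the cofiber sequence $T_1\to T\to\Z$ exhibits $Q$ as the cone of $T_1\otimes_RY\to T\otimes_RY$. Since $\supp{T_1}\subset\Gamma^+$, part (i) gives $\supp Q\subset\Gamma\cup(\Gamma^++\supp Q)$. Thus $Q$ is $\Gamma$-connective by \eqref{eqind}, and $X\otimes_RY$ is $\Gamma$-connective by (i).
\end{proof}

\subsection{A criterion for stability}

\begin{proposition}\label{propcriterion}
Let $A$ be a charged algebra with $H_{\bk,q+1}(\Z\otimes_A\Z)=0$ for every bidegree $(\bk,q)\notin\Gamma\cup\{(\be,0)\}$. Then $A/\sigma$ is $\Gamma$-connective.
\end{proposition}

\begin{proof}
Since $n\geq2$, Dunn additivity \cite[Theorem 5.1.2.2]{HA} makes $A$ an associative algebra with a second unital multiplication $\mu\colon A\otimes A\to A$, which is a map of associative algebras. Hence $\mu(\sigma\otimes-)\colon\Sigma^{\be,0}A\to A$ is a map of $A$-bimodules, and its cone $A/\sigma$ is a bimodule.

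Let $P=\Z[\sigma]$ be the quotient of $H_0(A)$ by the other variables. A map between $A$-modules concentrated in homological degree $0$ is determined up to homotopy by its effect on $H_0$. The bimodule map above induces multiplication by $\sigma$ on $P$ and zero on $\Z$. So there are equivalences
\[A/\sigma\otimes_AP\simeq\Z\qquad\text{and}\qquad\Z\otimes_AA/\sigma\simeq\Z\oplus S^{\be,1}\]
of left and of right modules respectively. Evaluating $\Z\otimes_AA/\sigma\otimes_AP$ in these two ways shows that $\Z\otimes_AP$ is a direct summand of $\Z\otimes_A\Z$.

Let $I$ be the fiber of $A\to P$, and let $Q=\Z\otimes_AI$. The group $H_0(Q)$ is a quotient of the ideal $H_0(I)=(\sigma_j\mid j\neq i)$, so it vanishes in charges $0$ and $\be$. For $(\bk,q)\neq(0,0)$, the cofiber sequence $Q\to\Z\to\Z\otimes_AP$ gives
\[H_{\bk,q}(Q)\cong H_{\bk,q+1}(\Z\otimes_AP)\subset H_{\bk,q+1}(\Z\otimes_A\Z).\]
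The hypothesis therefore implies $\supp Q\subset\Gamma^+$. Now apply Lemma \ref{lemtensor}(i) to the first term of the cofiber sequence
\[A/\sigma\otimes_AI\longrightarrow A/\sigma\longrightarrow A/\sigma\otimes_AP\simeq\Z.\]
We obtain $\supp{A/\sigma}\subset\Gamma\cup(\supp{A/\sigma}+\Gamma^+)$, and \eqref{eqind} finishes the proof.
\end{proof}

\subsection{The bar construction of a free algebra}

\begin{lemma}\label{lemfree}
Let $F$ be the free $\cE$-algebra on a set of generators of non-zero bidegrees, and suppose that $H_{\bk,q+1}(\Z\otimes_F\Z)\neq0$ with $q\geq 0$. Then there are $r\geq1$ generators, possibly repeated, whose bidegrees $(\bk^a,q^a)$ satisfy
\[\bk=\bk^1+\dots+\bk^r\qquad\text{and}\qquad q\geq(r-1)+q^1+\dots+q^r.\]
\end{lemma}

\begin{proof}
For a non-empty finite set $J$, let $U(J)$ be the manifold of pairs consisting of a length $\ell>0$ and an injection $J\to(0,\ell)\times\R^{n-1}$. Write $U_r=U(\{1,\dots,r\})$, and let $V$ be the span of the generators. The underlying $E_n$-algebra of $F$ is free on $C_*(G)\otimes V$. So the underlying associative algebra has the Moore model
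\[\Z\oplus\bigoplus_{r\geq1}C_*(U_r)\otimes_{\fS_r}(C_*(G)\otimes V)^{\otimes r},\]
with product given by concatenation in the first coordinate. Its reduced bar complex is given by the same formula, with $C_*(U_r)$ replaced by
\[\cB_r=\bigoplus_{(J_1,\dots,J_p)}\Sigma^p\,C_*(U(J_1))\otimes\dots\otimes C_*(U(J_p)).\]
This sum is over ordered partitions of $\{1,\dots,r\}$ into non-empty blocks, and the bar differential merges adjacent blocks. Tensoring with $C_*(G)^{\otimes r}$ and taking homotopy orbits do not lower connectivity. It therefore suffices to show that $\cB_r$ has no homology below degree $r$.

For $\varnothing\neq J\subsetneq\{1,\dots,r\}$, let $O_J\subset U_r$ be the open set where each point indexed by $J$ has smaller first coordinate than each of the remaining points. Several of these sets have a common point only if their indexing sets form a chain. Chains correspond to ordered partitions, and concatenation
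\[U(J_1)\times\dots\times U(J_p)\longrightarrow O_{J_1}\cap O_{J_1\cup J_2}\cap\dots\cap O_{J_1\cup\dots\cup J_{p-1}}\]
is a homotopy equivalence, since it only forgets the position of a cut in each of $p-1$ gaps. (For $p=1$ the target is $U_r$.) Merging two adjacent blocks corresponds to omitting one set from the intersection. So the Eilenberg--Zilber map identifies $\cB_r$, up to quasi-isomorphism, with the suspension of the augmented Mayer--Vietoris complex of the $O_J$:
\[\cB_r\simeq\Sigma\, C_*\big(U_r,\textstyle\bigcup_JO_J\big).\]
The complement of $\bigcup_JO_J$ is the locus where all $r$ first coordinates agree. It is a closed submanifold of codimension $r-1$, so the pair has no homology below degree $r-1$.
\end{proof}

\section{The proof of the main theorem}

In this section we prove the following quantitative statement, after deducing Theorem \ref{thmmain} from it.

\begin{theorem}\label{thmrange}
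Let $A$ be a charged algebra and $\rho$ a range with $\rho(1)\leq1/2$. These three conditions are equivalent.
\begin{enumerate}[(i)]
\item For each $i$, the complex $A/\sigma_i$ is $\Gamma_i$-connective.
\item For each $i$ and each $\theta$-framed connected non-compact $n$-manifold $M$, every stabilization map $t_i$ of $\int_MA$ has $\Gamma_i$-connective cone.
\item There is an equivalence $B\to A$ from a cellular algebra in which every cell of bidegree $(\bk,q)$ with $q>0$ satisfies $q\geq\max_i\rho(k_i)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 4.2 of \cite{KM}. There $\rho\colon\R_{\geq0}\to\R_{\geq0}$ is strictly increasing and subadditive, with $\rho(x)\leq x/2$ and $\rho^{-1}(\N)\subset\N$. Such a function restricts to a range. It is also continuous, so no integer lies strictly between $\rho(k)$ and $\rho(k+1)$ for $k\in\N$. For an integer $q$, the conditions $q<\rho(k+1)$ and $q\leq\rho(k)$ are thus the same. Hence the cone of $t_i$ is $\Gamma_i$-connective exactly when each $t_i\colon X(\bk)\to X(\bk+\be_i)$ is a $\rho(k_i)$-equivalence, which is their formulation.
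\end{remark}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that $A$ has homological stability. For each $q\geq1$ choose $L_q\geq2$ such that $H_{\bk,q}(A/\sigma_i)=0$ whenever $k_i>L_q$, for every $i$. Put
\[\rho(k)=\min_{q\geq1}\,(q-1+k/L_q).\]
This function is concave and vanishes at $0$, so it is a range. It is positive for $k>0$, tends to infinity, and satisfies $\rho(1)\leq1/2$. If $H_{\bk,q}(A/\sigma_i)\neq0$, then either $q=0$ and $k_i=0$, or $q\geq1$ and $k_i\leq L_q$. In both cases $\rho(k_i)\leq q$. Theorem \ref{thmrange} now gives (ii), as well as a single cellular model whose cells of each degree occupy finitely many charges. In particular (iii) holds.

Condition (ii) implies (i) by taking $M=\R^n$. Finally suppose that (iii) holds. Given $N$, take $B\to A$ as in Definition \ref{defbounded}, and let $L\geq2$ bound all coordinates of the charges of the cells of degree $\leq N$. Theorem \ref{thmrange} applies to $B$ with $\rho(k)=\min(k/L,N+1)$, and gives $H_{\bk,q}(B/\sigma_i)=0$ for $q\leq N$ and $k_i>NL$. These groups surject onto those of $A/\sigma_i$. As $N$ was arbitrary, (i) follows.
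\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrange}]
Taking $M=\R^n$ shows (ii) $\Rightarrow$ (i). The implications (i) $\Rightarrow$ (ii), (iii) $\Rightarrow$ (i) and (i) $\Rightarrow$ (iii) are Propositions \ref{propglobal}, \ref{propcellsstab} and \ref{propstabcells} below.
\end{proof}

\subsection{Local stability implies global stability}\label{subsecglobal}

This implication uses Lemma \ref{lemtensor} and nothing about cells. We again drop the index $i$ from the notation.

\begin{proposition}\label{propglobal}
Suppose that $\rho(1)\leq1$ and that $A/\sigma$ is $\Gamma$-connective. Then, for every $\theta$-framed connected non-compact $n$-manifold $M$, each stabilization map $t$ of $\int_MA$ has $\Gamma$-connective cone.
\end{proposition}

\begin{proof}
Let $K$ be a compact connected $\theta$-framed $n$-manifold with non-empty boundary. For $x\in\partial K$, pushing $K$ off a small half-disk at $x$ and labeling that half-disk by $\sigma$ gives a map $t_x\colon\Sigma^{\be,0}\int_KA\to\int_KA$. Up to homotopy it depends only on the boundary component of $x$. Call $K$ \emph{stable} if every $t_x$ has $\Gamma$-connective cone. A disk is stable by hypothesis.

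\medskip\noindent\textbf{Step 1: handles.} We show that every such $K$ is stable. Since $K$ has a handle decomposition with a single $0$-handle, it is enough to prove the following: if $K$ is obtained from a stable $K'$ by attaching a $j$-handle with $j\geq1$, then $K$ is stable. We use induction on $j$.

Every component of $\partial K$ contains a point of $\partial K'$ away from the handle, so we may assume that $x$ is such a point. Excision along the attaching region gives
\[\int_KA\simeq X\otimes_RY,\qquad X=\int_{K'}A,\quad R=\int_{S^{j-1}\times D^{n-j}\times[-1,1]}A,\quad Y=\int_{D^j\times D^{n-j}}A\simeq A.\]
As $t_x$ is supported away from the collar, it is induced by the right $R$-module map $t_x\colon\Sigma^{\be,0}X\to X$. Its cone is therefore $(X/t_x)\otimes_RY$, and $X/t_x$ is $\Gamma$-connective because $K'$ is stable. By Lemma \ref{lemtensor}(ii), we need only find one $\Gamma$-connective right $R$-module $T$, with $H_{0,0}(T)=\Z$, for which $T\otimes_RY$ is $\Gamma$-connective.

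A disk labeled by $\sigma$ in the collar gives a class in $H_0(R)$. Let $R/\sigma$ be the cone of left multiplication by this class. It is a right module, and $R/\sigma\otimes_RY\simeq A/\sigma$.

If $j\geq2$, take $T=R/\sigma$. The collar is a disk with one $(j-1)$-handle, so it is stable by induction. Left multiplication by $\sigma$ is $t_y$ for a point $y$ on its left end, so $T$ is $\Gamma$-connective.

If $j=1$, the collar consists of two disks and $R=R_1\otimes R_2$. Take $T=R_1/\sigma\otimes R_2/\sigma$, which is $\Gamma$-connective because both factors are. Then $T\otimes_RY$ is the cone of a map $\Sigma^{\be,0}A/\sigma\to A/\sigma$, hence an extension of $\Sigma^{\be,1}A/\sigma$ by $A/\sigma$. It is $\Gamma$-connective because $(\be,1)\in\Gamma$.

\medskip\noindent\textbf{Step 2: exhaustion.} Exhaust $M$ by compact connected codimension $0$ submanifolds $K$. After filling in holes, we may assume that no component of $M\setminus K$ has compact closure. Let $\iota$ denote any map induced by an inclusion. The effect on $H_*(\int_KA)$ of adding a disk labeled by $\sigma$ outside $K$ does not change when the disk slides in the complement of $K$. This has two consequences.
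\begin{enumerate}[(a)]
\item There is an $x\in\partial K$ with $t\iota=\iota t_x$. Indeed, compute $t$ with a $\psi_s$ that fixes $K$, and slide the new disk up to $\partial K$.
\item If $x\in\partial K$ and $K\subset\operatorname{int}K''$ with $K''$ in the exhaustion, there is a $y\in\partial K''$ with $\iota t_x=t_y\iota$. Indeed, some path from $x$ in the complement of $K$ leaves $K''$. Slide the disk along it until it first reaches $\partial K''$.
\end{enumerate}
Fix a charge and a degree. If all $t_x$ are surjective there, then so is $t$, by continuity and (a). Suppose instead that all $t_x$ are injective there, and that $t\iota(z)=0$ for some $z\in H_*(\int_KA)$. By (a) and continuity, $t_x(z)$ maps to zero in some $H_*(\int_{K''}A)$. By (b), so does $z$. Hence $t$ is injective. Together with Step 1, this proves the proposition.
\end{proof}

\begin{remark}
Proposition \ref{propglobal} allows $\rho(k)=k$, whereas the integral ranges in \cite{KM} satisfy $\rho(k)\leq k/2$. Its proof also works when $W$ is merely path-connected. We only used that the label $\sigma$ on a disk is independent of the identification of that disk with $\R^n$, and this holds because $A\to\Z[\sigma_1,\dots,\sigma_d]$ is a map of $\cE$-algebras. So the local-to-global principle holds for $W=BO(n)$, that is, for unoriented manifolds. This answers, for (i) $\Leftrightarrow$ (ii), a question in \cite[Remark 1.2]{KM}.
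\end{remark}

\subsection{Bounded generation implies stability}

\begin{proposition}\label{propcellsstab}
Suppose that $\rho(1)\leq1/2$, and let $B$ be a cellular algebra whose cells of positive degree have bidegrees in $\Gamma$. Then $B/\sigma$ is $\Gamma$-connective.
\end{proposition}

\begin{proof}
Repeat the construction of $B$ in complexes with an increasing filtration indexed by $\N$. Give the $0$-cells filtration $0$. The attaching class of each later cell lifts to some stage $m$ of the filtration built so far, and we attach that cell in filtration $m+1$. The colimit and associated graded functors are symmetric monoidal and preserve colimits. So the resulting filtered algebra has colimit $B$. Its associated graded has the same cells, all attached along zero, and is thus the free algebra $F$ on the cells. Consequently $\Z\otimes_B\Z$ has an exhaustive filtration, indexed by $\N$, with associated graded $\Z\otimes_F\Z$.

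We check the hypothesis of Proposition \ref{propcriterion}. If $H_{\bk,q+1}(\Z\otimes_B\Z)\neq0$, the same holds for $F$, and Lemma \ref{lemfree} provides $r$ cells of bidegrees $(\bk^a,q^a)$. Every cell other than $\sigma$ lies in $\Gamma$; this includes the other $0$-cells. If $r=1$, it follows that $(\bk,q)\in\Gamma\cup\{(\be,0)\}$. Every cell, including $\sigma$, satisfies $q^a\geq\rho(k^a_i)-1/2$. So if $r\geq2$, then
\[q\geq r-1+\sum_{a=1}^r\big(\rho(k_i^a)-\tfrac12\big)\geq\rho(k_i)+\tfrac r2-1\geq\rho(k_i),\]
and $(\bk,q)\in\Gamma$.
\end{proof}

\subsection{From stability to bounded generation}

\begin{proposition}\label{propstabcells}
In Theorem \ref{thmrange}, condition (i) implies condition (iii).
\end{proposition}

\begin{proof}
We construct cellular algebras $B_0\to B_1\to\cdots$ over $A$, with all cells of positive degree in $\bigcap_i\Gamma_i$, such that $B_N\to A$ is an $N$-equivalence. Their colimit is the required model. Let $B_0$ be free on $\sigma_1,\dots,\sigma_d$. Since each $\cE(r)$ is connected, $B_0\to A$ is an isomorphism on $H_0$.

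Given $B_{N-1}$, let $C$ be the cone of $B_{N-1}\to A$. The complex $C/\sigma_i$ is the cone of $B_{N-1}/\sigma_i\to A/\sigma_i$, so it is $\Gamma_i$-connective by (i) and Proposition \ref{propcellsstab}. Thus every element of $H_{\bk,N}(C)$ is divisible by $\sigma_i$ if $N<\rho(k_i)$. It follows that the $\Z[\sigma_1,\dots,\sigma_d]$-module $H_N(C)=H_N(A,B_{N-1})$ has a set of generators with bidegrees in $\bigcap_i\Gamma_i$.

Attach one $N$-cell for each generator, as in Section \ref{subseccells}, to obtain $B_N\to A$. For $N=1$ the attaching classes are zero, since $H_0(B_0)\to H_0(A)$ is injective. Consider the exact sequence
\[H_q(B_N,B_{N-1})\longrightarrow H_q(A,B_{N-1})\longrightarrow H_q(A,B_N)\longrightarrow H_{q-1}(B_N,B_{N-1}).\]
The last group vanishes for $q\leq N$, and the second for $q<N$. For $q=N$ the first map is $\Z[\sigma_1,\dots,\sigma_d]$-linear and hits the generators, so it is surjective. Hence $B_N\to A$ is an $N$-equivalence.
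\end{proof}

\begin{thebibliography}{10}

\bibitem{KM}
Alexander Kupers and Jeremy Miller.
\newblock $E_n$-cell attachments and a local-to-global principle for homological stability.
\newblock {\em Math. Ann.}, 370(1--2):209--269, 2018. arXiv:1405.7087.

\bibitem{GKRW}
S{\o}ren Galatius, Alexander Kupers, and Oscar Randal-Williams.
\newblock Cellular $E_k$-algebras.
\newblock arXiv:1805.07184.

\bibitem{RW}
Oscar Randal-Williams.
\newblock Classical homological stability from the point of view of cells.
\newblock arXiv:2207.05026.

\bibitem{JM}
Mikala {\O}rsnes Jansen and Jeremy Miller.
\newblock A criterion for slope 1 homological stability.
\newblock arXiv:2407.01124.

\bibitem{Segal}
Graeme Segal.
\newblock Configuration-spaces and iterated loop-spaces.
\newblock {\em Invent. Math.}, 21:213--221, 1973.

\bibitem{KM2}
Alexander Kupers and Jeremy Miller.
\newblock Improved homological stability for configuration spaces after inverting 2.
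\newblock arXiv:1405.4441.

\bibitem{AF}
David Ayala and John Francis.
\newblock Factorization homology of topological manifolds.
\newblock {\em J. Topol.}, 8(4):1045--1084, 2015.

\bibitem{AFT}
David Ayala, John Francis, and Hiro Lee Tanaka.
\newblock Factorization homology of stratified spaces.
\newblock {\em Selecta Math.}, 23(1):293--362, 2017. arXiv:1409.0848.

\bibitem{KKM}
Inbar Klang, Alexander Kupers, and Jeremy Miller.
\newblock The May--Milgram filtration and $E_k$-cells.
\newblock arXiv:1809.00359.

\bibitem{HA}
Jacob Lurie.
\newblock {\em Higher Algebra}.
\newblock September 2017 version.

\end{thebibliography}

\end{document}
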